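# A short proof that almost all numerical semigroups satisfy Buchweitz's criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaplan and Ye proved that the proportion of numerical semigroups of genus $g$ that fail Buchweitz's criterion tends to $0$. Their proof rests on Zhai's asymptotic enumeration of numerical semigroups. We give an elementary, self-contained proof of about one page. The bound it yields is sharp on the exponential scale: there are $(27/4)^{g/4+o(g)}$ such semigroups. The same method gives a short proof of Zhai's theorem.

## 1. Introduction

A *numerical semigroup* is a submonoid $S$ of $\mathbb N=\{0,1,2,\dots\}$ whose *gap set* $H=\mathbb N\setminus S$ is finite. Its *genus* is $g=|H|$, its *Frobenius number* is $F=\max H$, and its *multiplicity* is $m=\min(S\setminus\{0\})$. Write $nH$ for the $n$-fold sumset of $H$. Buchweitz [3] showed that, for $g\ge2$, $S$ is not a Weierstrass semigroup if
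$$|nH|>(2n-1)(g-1)\quad\text{for some }n\ge 2. \tag{B}$$

Let $N(g)$ be the number of numerical semigroups of genus $g$. Let $NB(g)$ count those satisfying (B), and let $NB_2(g)$ count those satisfying it with $n=2$. Put
$$\varphi=\frac{1+\sqrt5}{2}=1.6180\ldots,\qquad \rho=\Big(\frac{27}{4}\Big)^{1/4}=1.6118\ldots.$$
We have $\rho<\varphi$, because $\varphi^4=(7+3\sqrt5)/2$ and $6\sqrt5>13$.

### Previous results

Kaplan and Ye [5, Theorem 5] proved that $NB(g)/N(g)\to0$, solving a problem of Komeda [7]. They show that a typical semigroup has $F\approx2m$ and $m\approx\frac{5+\sqrt5}{10}g$. For this they use Zhao's analysis [11] of the semigroups with $F<3m$, together with two difficult theorems of Zhai [10]:

- $N(g)/\varphi^g$ tends to a positive constant;
- almost all semigroups of genus $g$ have $F<3m$.

Zhai's theorems were reproved by Bacher [2], using transfer matrices, and by Zhu [12], using a weighted graph homomorphism inequality. Both proofs require a substantial case analysis involving the depth $\lceil (F+1)/m\rceil$. The simplest previous route to the Kaplan–Ye theorem that I know of is one of these three proofs followed by the argument of [5]. Bacher and Zhu obtain exponential error terms, so I do not claim exponential decay in itself as new.

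### What is new

The main contribution is a direct proof of the following form of the Kaplan–Ye theorem.

**Theorem 1.** *We have $NB(g)\le\rho^{g+o(g)}$ and $N(g)\ge\varphi^{g-1}$. In particular, $NB(g)/N(g)\to0$.*

The entire proof is Section 2. It cites no results, has no case analysis, and never uses the multiplicity or the depth. It compares $F$ directly with $g$, and all it needs about $N(g)$ is the easy, well-known Fibonacci lower bound.

Section 3 contains complements that are not needed for Theorem 1. We show that the constant $\rho$ is exact, which I have not found in the literature. We also give short proofs of the other density theorem of [5] and of Zhai's theorems.

**Credit for the method.** Lemma 2 adapts Sapozhenko's container argument for independent sets in regular graphs [9], a method that goes back to Kleitman and Winston [6] (see the survey [8]). Building a regular graph from a few elements of the additive set being counted is an idea used by Alon [1] for sum-free sets. The pairing $x\leftrightarrow F-x$ is classical, and the Fibonacci family of Step 4 appears in [11].

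Throughout, intervals consist of integers, and all $o(g)$ terms depend on $g$ alone.

## 2. Proof of Theorem 1

Closure of $S$ under addition says that
$$h\in H,\quad s\in S,\quad s\le h\quad\Longrightarrow\quad h-s\in H. \tag{1}$$
In particular, $H$ meets each of the sets $\{x,F-x\}$ with $0\le x\le F/2$. We call these sets *mirror pairs*, although one may be a singleton. They are disjoint, and there are at least $(F+1)/2$ of them. Hence $F<2g$.

### Step 1. Condition (B) forces many mirror pairs

Since $nH\subseteq[n,nF]$, we have $|nH|\le n(F-1)+1$. So (B) implies
$$F-1\ \ge\ \Big(2-\frac1n\Big)(g-1)\ \ge\ \frac32(g-1),$$
and therefore
$$\frac{F+1}{2}\ \ge\ \frac{3g}{4}. \tag{2}$$
We shall bound the number of all gap sets that satisfy (2).

### Step 2. Containers

The next lemma says that a small amount of information about $H$ yields a set $K$ of known gaps and leaves undecided only a set $U$ that is essentially no larger than $K$.

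**Lemma 2.** *For each $g\ge8$ there is a list of $e^{o(g)}$ pairs $(K,U)$ of disjoint finite subsets of $\mathbb N$, called containers, with*
$$U\subseteq[0,\max K],\qquad |U|\le|K|+o(g),$$
*such that every gap set $H$ of genus $g$ satisfies $K\subseteq H\subseteq K\cup U$ for some container.*

We then say that the container *holds* $H$. Note that in this case $F=\max K$.

*Proof.* Put $r=\lfloor g^{1/3}\rfloor\ge2$. Given $H$, let $T$ be the set of its $r^2$ largest elements, and let $I=[0,\min T-1]$. Write $T-A=\{t-a:t\in T,\ a\in A\}$. Choose a set $A\subseteq S\cap I$ that maximizes
$$|T-A|-r|A|,$$
and put $D=T-A$. By (1), $D\subseteq H$.

Comparing $A$ with the empty set gives $r|A|\le|D|\le g$. Comparing $A$ with $A\cup\{s\}$ shows that every $s\in S\cap I$ belongs to
$$V=\{x\in I:\ |(T-x)\setminus D|\le r\}.$$

Count the pairs $(x,d)\in V\times D$ with $x+d\in T$. Each $x$ lies in at least $r^2-r$ of them, and each $d$ lies in at most $r^2$. Hence
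$$|V|\le\frac{r}{r-1}|D|\le|D|+\frac{g}{r-1}.$$

Now set
$$K=T\cup D\cup(I\setminus V),\qquad U=V\setminus D.$$
These sets are disjoint, and $K\subseteq H\subseteq T\cup I\subseteq K\cup U$. Also $U\subseteq I\subseteq[0,\max K]$ and $|U|\le|K|+g/(r-1)$.

Finally, $(K,U)$ is determined by $T$ and $A$. These are subsets of $[0,2g-1]$ of sizes $r^2$ and at most $g/r$. So at most $(2g+1)^{r^2+g/r}=e^{o(g)}$ pairs $(K,U)$ arise. ∎

### Step 3. Counting inside a container

Fix a container for which $F=\max K$ satisfies (2). Write $k=|K|$ and $u=|U|$, and suppose that it holds $M$ gap sets of genus $g$.

Form a random set $X\subseteq U$ by including each element independently with probability $1/3$. Each of the $M$ gap sets equals $K\cup X$ with probability
$$(1/3)^{g-k}(2/3)^{u-(g-k)}=2^{k-g}(2/3)^u.$$

If $K\cup X$ is a gap set, then $X$ meets every mirror pair that misses $K$. By (2), there are at least $3g/4-k$ such pairs. The set $X$ meets them independently, each with probability at most $1-(2/3)^2<3/4$. Therefore
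$$M\cdot2^{k-g}(2/3)^u\le(3/4)^{3g/4-k}.$$
(This remains true if the exponent on the right is negative.) Since $2\,(3/4)^{3/4}=\rho$, rearranging gives
$$M\le\rho^g\,(3/2)^{u-k}\le\rho^{g+o(g)}.$$
Summing over the $e^{o(g)}$ containers and using Step 1, we obtain $NB(g)\le\rho^{g+o(g)}$.

### Step 4. The denominator

Every set
$$H=[1,a]\cup X,\qquad X\subseteq[a+2,2a+1],\quad|X|=g-a, \tag{3}$$
is a gap set of genus $g$, because any two positive integers outside $H$ have sum at least $2a+2$. These sets are distinct, since $a+1$ is the least positive integer outside $H$. Hence
$$N(g)\ge\sum_a\binom{a}{g-a}=f_{g+1}\ge\varphi^{g-1},$$
where $f_1=f_2=1,\ f_3=2,\dots$ are the Fibonacci numbers. As $\rho<\varphi$, Theorem 1 follows. ∎

## 3. Complements

We continue to write $k=|K|$ and $u=|U|$ for a container $(K,U)$.

### 3.1. The exact exponential rate

**Theorem 3.** *Both $NB_2(g)$ and $NB(g)$ equal $\rho^{g+o(g)}$, and*
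$$\lim_{g\to\infty}\Big(\frac{NB(g)}{N(g)}\Big)^{1/g}=\frac\rho\varphi\approx0.9962.$$

*Proof.* Let $g$ be large, and put $a=\lceil3g/4\rceil$ and $q=\lceil\sqrt a\,\rceil$. Let $J$ consist of the elements of $[0,a-1]$ that are less than $q$ or divisible by $q$. Then $b=|J|\le2q$ and $J+J\supseteq[0,a-1]$.

Consider the gap sets (3) in which $X$ contains $B=(2a+1)-J$. In particular $2a+1\in H$. The sumset $2H$ contains the three disjoint intervals
$$[2,2a]=[1,a]+[1,a],\qquad[2a+2,3a+1]=(2a+1)+[1,a],\qquad[3a+3,4a+2]\subseteq B+B.$$
Thus $|2H|\ge4a-1>3(g-1)$. By Stirling's formula,
$$NB_2(g)\ge\binom{a-b}{g-a-b}\ge a^{-b}\binom{a}{g-a}=\rho^{g+o(g)}.$$
Together with Theorem 1, this proves the first assertion.

The number of gap sets of genus $g$ held by any one container is at most
$$\binom{u}{g-k}\le\varphi^{g-k}(1+\varphi^{-1})^u=\varphi^{g+u-k}.$$
Lemma 2 and Step 4 now give $N(g)=\varphi^{g+o(g)}$, and the limit follows. ∎

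### 3.2. The Eisenbud–Harris semigroups

A semigroup with gaps $h_1<\dots<h_g$ has *weight* $w=\sum_i(h_i-i)$. Eisenbud and Harris [4] showed that semigroups with $F<2m$ and $w<g-1$ are Weierstrass. Kaplan and Ye proved that this family also has density zero. Their idea of encoding by partitions gives this using only Step 4.

The nondecreasing sequence $(h_i-i)$ is a partition of $w$ padded with zeros. For given $g$, this partition determines $H$. So, with $p$ the partition function, the number of semigroups of genus $g$ and weight at most $g$ is at most
$$\sum_{w\le g}p(w)\le(3/2)^g\prod_{i\ge1}\frac1{1-(2/3)^i}=O\big((3/2)^g\big)=o(N(g)).$$

### 3.3. Zhai's theorems

Lemma 2 also yields the results on which the original proof depended. We first reprove a theorem of Zhu [12, Theorem 1.7].

**Proposition 4.** *For each $\varepsilon>0$ there is $c<\varphi$ such that only $O(c^g)$ semigroups of genus $g$ satisfy $F\ge(2+\varepsilon)m$.*

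*Proof.* Fix a container and an integer $m\in[2,g+1]$ such that $F=\max K$ satisfies $F\ge(2+\varepsilon)m$. There are $e^{o(g)}$ such choices. Let $M$ be the number of gap sets of genus $g$ and multiplicity $m$ held by the container.

Repeat Step 3 with inclusion probability $\varphi^{-2}$, so that the exclusion probability is $\varphi^{-1}$. This gives
$$M\le\varphi^{g-\alpha}P,\qquad\alpha=k-u\ge-o(g),$$
where $P$ is the probability that $K\cup X$ is a gap set of multiplicity $m$. Put $\theta=1-\varphi^{-3}$, so that $\varphi^{-1}<\theta<1$. We bound $P$ in two ways.

First, at least $\beta=F/2-k$ mirror pairs miss $K$, and $X$ meets each with probability at most $1-\varphi^{-2}<\theta$. Hence $P\le\theta^\beta$.

Second, both $U+m$ and $K\cup U$ lie in $[0,F+m]$. So at least
$$\gamma=2u+k-F-m-1$$
elements $x\in U$ have $x+m\in K\cup U$. At least half of these elements share the same parity of $\lfloor x/m\rfloor$, and for those the sets $\{x,x+m\}$ are disjoint. The corresponding events "$x\notin X$ and $x+m\in K\cup X$" are independent, and each has probability at least $\varphi^{-3}$. By (1), none of them occurs when $K\cup X$ is a gap set of multiplicity $m$. Hence $P\le\theta^{\gamma/2}$.

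Now $2\alpha+3\beta+\gamma=F/2-m-1$. So one of $\alpha,\beta,\gamma/2$ is at least $(F/2-m-1)/7$, and
$$M\le\varphi^{g+o(g)}\,\theta^{(F/2-m-1)/7}.$$
Every gap set has $F\ge g$, so $F/2-m\ge\varepsilon g/(4+2\varepsilon)$. Summing over the $e^{o(g)}$ choices finishes the proof. ∎

**Corollary 5 (Zhai).** *Almost all semigroups of genus $g$ have $F<3m$, and $N(g)/\varphi^g$ tends to a positive constant.*

*Proof.* The first statement follows from Proposition 4 and Step 4. For the second we use the decomposition of Bacher [2] and Zhu [12].

Encode a semigroup with $F<3m$ by the word $w_1\cdots w_{m-1}$, where $w_i$ is the number of gaps congruent to $i$ modulo $m$. The genus is the sum of the letters. Closure under addition needs checking only for sums below $3m$. So the words that occur are exactly the words over $\{1,2,3\}$ having no indices $i,j$ with $w_i=w_j=1$ and $w_{i+j}=3$.

Cut such a word after its last $3$, taking the prefix to be empty if there is no $3$. The suffix is an arbitrary word over $\{1,2\}$, and there are $f_{j+1}$ of these with sum $j$. A nonempty prefix is the word of an arbitrary semigroup with $F=3m-1\ge5m/2$.

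Let $s_i$ be the number of prefixes with sum $i$, so $s_0=1$. Proposition 4 with $\varepsilon=1/2$ gives some $c<\varphi$ such that $s_i=O(c^i)$ and
$$N(g)=\sum_{i=0}^g s_if_{g-i+1}+O(c^g).$$
By dominated convergence, $N(g)/\varphi^g\to\frac{\varphi}{\sqrt5}\sum_{i\ge0}s_i\varphi^{-i}$, which is finite and positive. ∎
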